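# How tiny can the use be? Sharp oracle-use bounds for anti-complex and arbitrary sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franklin, Greenberg, Stephan and Wu proved that a set is anti-complex iff it is computable from some oracle with tiny use, iff it is wtt-reducible to a Schnorr trivial set. We strengthen this to quantitative theorems about all sets. Let $K^*_A(n)=\min_{m\ge n}K(A{\restriction}m)$. Every set $A$ is computable from a Martin-Löf random oracle with use $K^*_A+\log K^*_A+O(1)$. The coefficient of the logarithm cannot be lowered, even for Schnorr trivial $A$ and arbitrary oracles. The upper bound improves the stream compression theorem of Barmpalias and Lewis-Pye. The lower bound refutes their conjecture that $K^*_A+O(1)$ always suffices. We also determine the cost of requiring the oracle to be Schnorr trivial.

## 1. Introduction

We identify sets with infinite binary sequences. We write $C$ and $K$ for plain and prefix-free complexity, $\preceq$ for the prefix relation, and $\mu$ for the uniform measure. Throughout, $\log k$ means $\log_2\max(k,2)$. For standard facts see [DH].

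An oracle machine $\Phi$ prints its output bit by bit. Its *use* $\varphi^B(n)$ is one more than the largest position of $B$ queried while it prints the first $n$ bits, or $0$ if there is no query. This is the notion of use in [FGSW], [BL] and [S].

An *order* is a computable, nondecreasing, unbounded function. A function is *tiny* if every order bounds it almost everywhere. It is *dominant* if it bounds every computable function almost everywhere.

We write $A\le_{T(tu)}B$ if, for each order $h$, some reduction of $A$ to $B$ has use at most $h$. We write $A\le_{uT(tu)}B$ if a single reduction has tiny use. A set $A$ is *anti-complex* if, for every order $f$, we have $C(A{\restriction}f(n))\le n$ for almost all $n$.

### Previous results

**Theorem** (Franklin, Greenberg, Stephan and Wu [FGSW]). *The following are equivalent:*

1. *$A\le_{T(tu)}B$ for some $B$ (equivalently, $A\le_{uT(tu)}B$ for some $B$).*
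2. *$A$ is anti-complex.*
3. *The wtt-degree of $A$ is c.e. traceable.*
4. *$A\le_{wtt}B$ for some Schnorr trivial $B$.*

To ask how small the use can be for a given $A$, put
$$C^*_A(n)=\min_{m\ge n}C(A{\restriction}m),\qquad K^*_A(n)=\min_{m\ge n}K(A{\restriction}m).$$
Both functions are nondecreasing and unbounded, and $A$ is anti-complex exactly when $C^*_A$ is tiny (Lemma 5). The best bounds known to me are the following.

- The proof in [FGSW] gives use $2^{C^*_A(n)+O(1)}$. Concatenating descriptions at doubling scales of complexity improves this to $O(K^*_A(n))$; compare the logarithmic case in [BGH].
- Barmpalias and Downey [BD] obtained use $K^*_A(n)+O(1)$ for left-c.e. reals.
- Barmpalias and Lewis-Pye [BL] showed that every $A$ is computable from a random oracle with use $\min_{m\ge n}(K(A{\restriction}m)+\log m)$. This is at least $\log n$, so it is never tiny. They also showed that the term $\log m$ can be dropped if $K$ is replaced by a computable upper bound.

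Barmpalias and Lewis-Pye conjectured that use $K^*_A(n)+O(1)$ is possible for every $A$ [BL, p. 4484]. The conjecture is recorded as open in [BS] and [S, §6]. The latter contains Raskin's counterexample to a stronger statement, in which the minimum ranges over all extensions of $A{\restriction}n$ rather than over prefixes of $A$.

### New results

**Theorem 1.** *There are an oracle machine $\Phi$ and a constant $c$ such that every set $A$ equals $\Phi^B$ for some Martin-Löf random $B$ satisfying, for all $n$,*
$$\varphi^B(n)\le K^*_A(n)+\log K^*_A(n)+c$$
*and*
$$\varphi^B(n)\le C^*_A(n)+2\log C^*_A(n)+2\log\log C^*_A(n)+c .$$

Every reduction of a noncomputable $A$ to any oracle has use $v\ge C^*_A-O(1)$ (Lemma 5). So the single reduction in Theorem 1 has use at most $v+O(\log v)$, at every $n$, for every competing use $v$. The equivalence (1)⇔(2) is the special case in which these functions are tiny.

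Since $K(A{\restriction}m)\le 2m+O(1)$, Theorem 1 also implies the general bound of [BL], up to a constant. It replaces the logarithm of the length by the logarithm of the complexity.

**Theorem 2.** *There is a Schnorr trivial, hence anti-complex, set $A$ such that the following hold whenever $\Phi^B=A$.*

*(a) For every order $h$ there are infinitely many $n$ such that, with $\kappa=K^*_A(n)$,*
$$\varphi^B(n)>\kappa+\log\kappa-\log\log\kappa-h(\kappa).$$

*(b) $\limsup_n\big(\varphi^B(n)-C^*_A(n)-2\log C^*_A(n)\big)=\infty$.*

Part (a), with $h(k)=\lfloor\log\log k\rfloor$, refutes the Barmpalias–Lewis-Pye conjecture. Together, Theorems 1 and 2 give exact thresholds for a real coefficient $a$:

- Use $K^*_A+a\log K^*_A+O(1)$ is attainable for all $A$ **if and only if $a\ge1$**.
- Use $C^*_A+a\log C^*_A+O(1)$ is attainable for all $A$ **if and only if $a>2$**.

The thresholds are the same if $A$ ranges only over anti-complex sets.

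Clause (4) also has a quantitative form.

**Theorem 3.** *Let $A$ be noncomputable and let $F:\omega\to\omega$ be nondecreasing. Then $A$ is computable from a Schnorr trivial set with use at most $F(C^*_A(n))$ for almost all $n$ if and only if $F$ is dominant.*

**Corollary 4.** *A set $A$ is anti-complex if and only if $A\le_{uT(tu)}B$ for some Schnorr trivial $B$.*

Thus one oracle and one reduction witness both (1) and (4).

## 2. Preliminaries

For a string $\sigma$, let $\Phi(\sigma)$ be what $\Phi$ prints with oracle $\sigma$ before its first query to a position $\ge|\sigma|$. Thus $x\preceq\Phi(B{\restriction}l)$ iff $x\preceq\Phi^B$ and $\varphi^B(|x|)\le l$.

If $u$ is tiny and $f$ is an order, then $f\circ u$ is tiny. Indeed, given an order $h$, compare $u$ with the order $n\mapsto\max(\{0\}\cup\{k:f(k)\le h(n)\})$.

The following observations are essentially in [FGSW].

**Lemma 5.** *(i) $A$ is anti-complex iff $C^*_A$ is tiny.*

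*(ii) If $\Phi^B=A$ and $A$ is noncomputable, then $\varphi^B$ is unbounded and*
$$C^*_A(n)\le C^*_B(\varphi^B(n))+O(1)\le\varphi^B(n)+O(1).$$

*Proof.* (i) Suppose $A$ is anti-complex and $h$ is an order. Let $f(k)$ be the least $n$ with $h(n)>k$. Then $f(h(n))>n$, so $C^*_A(n)\le C(A{\restriction}f(h(n)))\le h(n)$ for almost all $n$.

Conversely, suppose $C^*_A$ is tiny and $f$ is an order. Comparison with the order $m\mapsto\lfloor\min\{n:f(n)\ge m\}/2\rfloor$ gives $C^*_A(f(n))\le n/2$ for almost all $n$. Hence $C(A{\restriction}f(n))\le n/2+O(\log n)\le n$ for almost all $n$.

(ii) For every $m$, the run of $\Phi$ on $B{\restriction}m$ eventually queries a position $\ge m$, since otherwise $A$ would be computable. So the finite string $\Phi(B{\restriction}m)$ can be computed from $B{\restriction}m$. For $m\ge\varphi^B(n)$, it is a prefix of $A$ of length at least $n$. ∎

We use the theorem of Franklin and Stephan [FS]: $X$ is Schnorr trivial iff there is an order $h$ such that every function $g\le_{tt}X$ has a computable trace bounded by $h$. Such a trace is a computable sequence of explicitly listed finite sets $T_n$ with $g(n)\in T_n$ and $|T_n|\le h(n)$.

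Fix infinite computable sets $S_0\supseteq S_1\supseteq\cdots$ such that for each computable $f$ there is an $e$ with
$$|S_e\cap[0,f(n))|\le n\quad\text{for all }n.$$
They are obtained, nonuniformly, by thinning out once for each computable function.

**Lemma 6.** *If $X\setminus S_e$ is finite for all $e$, then $X$ is Schnorr trivial. The same holds with $S_e\oplus S_e=\{2s,2s+1:s\in S_e\}$ in place of $S_e$.*

*Proof.* Let $g\le_{tt}X$ with computable use bound $f$, and choose $e$ for $f$. Knowing the finitely many exceptional elements of $X$, we can list at most $4^n$ candidates for $X{\restriction}f(n)$. Evaluating the truth table on each gives a computable trace bounded by $4^n$. ∎

## 3. The upper bound

A *request* is a pair $(x,l)$, where $x$ is a string and $l\in\omega$. Its *level* is $l$ and its *weight* is $2^{-l}$.

**Proposition 7.** *Let $R$ be a c.e. set of requests with $\Lambda=\sum_{(x,l)\in R}(l+1)2^{-l}<\infty$. There are $\Phi$ and $c$ such that for every $A$ there is a Martin-Löf random $B$ with*
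$$x\preceq\Phi(B{\restriction}(l+c))\quad\text{for all }(x,l)\in R\text{ with }x\preceq A .$$

*Proof of Theorem 1 from Proposition 7.* Let $R$ consist of the pairs $(x,\,k+\lceil\log_2(k+1)\rceil)$ with $k\ge K(x)$. This set is c.e., and
$$\Lambda\le\sum_x\sum_{k\ge K(x)}2\cdot2^{-k}\le4.$$
The proposition gives $\Phi^B=A$ with $\varphi^B(m)\le K(A{\restriction}m)+\log K(A{\restriction}m)+O(1)$. Since use is nondecreasing, the first bound follows. The second follows from the first and the standard inequality
$$K(x)\le C(x)+\log C(x)+2\log\log C(x)+O(1).\qquad∎$$

The difficulty in Proposition 7 is that a request for $x$ may arrive after many extensions of $x$ have received codes. All of these may then need new codes. We insert auxiliary requests in advance, so that no single request disturbs much weight.

### 3.1 Coding a tree

A *chain of depth $j$* is a sequence of strings $y_0\preceq\dots\preceq y_j$. Its weight is $2^{-j}$. The next lemma is a variant of the layered Kraft–Chaitin theorem of [BL]. The treatment of randomness follows [S].

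**Lemma 8.** *Let $T$ be a c.e. set of chains, closed under nonempty initial segments, with finite total weight $W$. There are $\Phi$ and $c$ such that for each infinite path $(y_j)_{j\in\omega}$ through $T$ there is a Martin-Löf random $B$ with $y_j\preceq\Phi(B{\restriction}(j+c))$ for all $j$.*

*Proof.* We may assume that $T$ is infinite and is enumerated one node per stage, parents first. Choose $c$ with $2^{-c}W<1/2$. Let $U$ be an effectively open set of measure at most $1/2$ containing all nonrandom sequences. Let $U_s$ be its increasing clopen approximations.

Each node of $T$ has a *stock* of strings, initially empty. The nodes of depth $0$ have a dummy parent, whose stock initially contains all strings of length $c$. When $v$ is enumerated at stage $s$, run the following procedure Give$(v)$.

1. If the stock of the parent of $v$ is empty, run Give on that parent.
2. Remove a string $\sigma$ from the parent's stock.
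3. If the cylinder $[\sigma]$ is contained in $U_s$, discard $\sigma$ and return to step 1. Otherwise assign $\sigma$ to $v$, put $\sigma0$ and $\sigma1$ into the stock of $v$, and stop.

Give$(v)$ is called only when the stock of $v$ is empty. So the stock of a node of depth $j$ always has measure at most $2^{-c-j}$.

Whenever step 1 is reached, the stocked and discarded strings partition Cantor space. The discarded strings and the stocks of genuine nodes have total measure at most $1/2+2^{-c}W<1$. Hence the dummy's stock is never empty.

Each call terminates, by induction on depth, because there are finitely many strings of each length and each enters a stock at most once.

Every node thus receives a string, and no string is assigned twice. If $\sigma$ is assigned to a node of depth $j$, then $|\sigma|=c+j$, and $\sigma{\restriction}(c+i)$ is assigned to its ancestor of depth $i$.

The machine $\Phi$ does the following for $j=0,1,\dots$. It reads $B{\restriction}(c+j)$, waits until that string is assigned to a chain $(y_0,\dots,y_j)$, and extends its output to $y_j$.

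Given an infinite path, König's lemma yields a $B$ all of whose prefixes of length at least $c$ are assigned to nodes on the path. If $B\in U$, then $[B{\restriction}m]\subseteq U_s$ for some $m$ and $s$. No extension of $B{\restriction}m$ is assigned from stage $s$ on, and only finitely many strings are assigned earlier. This is a contradiction, so $B$ is random. ∎

### 3.2 Proof of Proposition 7

We enumerate a set of requests called *marks*. At any moment, define the following.

- $M_j$ consists of the empty string and all strings carrying a mark of level at most $j$. Thus $M_0\subseteq M_1\subseteq\cdots$.
- $p_j(z)$ is the longest prefix of $z$ in $M_j$.
- The *$j$-cell* with root $y\in M_j$ is $\{z:p_j(z)=y\}$.
- The *load* of a $j$-cell is the total weight of the marks $(z,l)$ with $z$ in the cell and $l>j$.

Put $t_j=2(j+1)2^{-j}$. Between stages we maintain the invariant that every $j$-cell has load at most $4t_j$.

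**Construction.** Suppose $(x,l)$ enters $R$. If $x\in M_l$, do nothing. Otherwise add $(x,l)$ as a *primary* mark. Then, for $j=l-1,\dots,0$ in turn, repeat the following while some $j$-cell has load greater than $4t_j$.

> Choose such a cell. Let $m(z)$ be the part of its load carried by extensions of $z$, including $z$ itself. Choose a longest $z$ in the cell with $m(z)>t_j$, and add the *auxiliary* mark $(z,j)$.

The marks of level greater than $j$ on $z$ itself weigh at most $2^{-j}$ in total. By the choice of $z$,
$$t_j<m(z)\le 2t_j+2^{-j}\le3t_j .$$
So $z$ is not the root, and the cell splits into two cells, each of load greater than $t_j$.

**Counting marks.** We use the usual amortised analysis of weight-balanced splitting. Let
$$\Pi_j=\sum_{j\text{-cells}}\max(0,\ \text{load}-t_j).$$
A new mark of level greater than $j$ raises $\Pi_j$ by at most its weight. A new mark of level at most $j$ can only split a $j$-cell, which does not raise $\Pi_j$. An auxiliary mark of level $j$ lowers $\Pi_j$ by exactly $t_j$.

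In particular, each loop terminates. A mark of level $j$ raises no load at levels $\ge j$, so the invariant holds again at the end of the stage.

At any moment, let $w_j$ and $\alpha_j$ be the total weights of the primary and auxiliary marks of level $j$. There are $2^j\alpha_j$ auxiliary marks of level $j$, and $\Pi_j\ge0$. Hence
$$2(j+1)\alpha_j=2^j\alpha_jt_j\le\sum_{l>j}(w_l+\alpha_l).$$
Summing over $j$ gives $2\sum_j(j+1)\alpha_j\le\sum_l l(w_l+\alpha_l)$. These sums are finite, so $\sum_j(j+1)\alpha_j\le\Lambda$. Therefore
$$\sum_{\text{all marks }(x,j)}(j+1)2^{-j}\le2\Lambda. \tag{$*$}$$

**Counting chains.** The current *depth-$k$ profile* of a string $z$ is the chain $(p_0(z),\dots,p_k(z))$. It equals the depth-$k$ profile of $p_k(z)\in M_k$.

Let $T$ be the set of all profiles that occur at any moment. It is c.e. and closed under nonempty initial segments. The initial profiles consist of empty strings and have total weight $2$.

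Consider the addition of a mark $(x,j)$. The new $j$-cell with root $x$ has load at most $4t_j$. For a primary mark this follows from the invariant, and for an auxiliary mark from $m(x)\le3t_j$.

Every new profile of depth $k$ is the profile of some $y\in M_k$ whose profile has just changed. This requires that now $p_i(y)=x$ for some $i$ with $j\le i\le k$. Since $x\in M_j\subseteq M_i$, it follows that $p_j(y)=x$.

So either $y=x$, or $y$ carries a mark $(y,l)$ with $j<l\le k$, and this mark counts towards the load of the new cell. As $\sum_{k\ge l}2^{-k}=2\cdot2^{-l}$, the new profiles have total weight at most
$$2\cdot2^{-j}+2\cdot4t_j\le18(j+1)2^{-j}.$$
By $(*)$, the total weight of $T$ is at most $2+36\Lambda$.

**Conclusion.** By $(*)$, each $M_j$ eventually stops changing. Given $A$, let $y_j$ be its longest prefix in the final $M_j$. Then $(y_j)$ is a path through $T$. If $(x,l)\in R$ and $x\preceq A$, then $x$ lies in the final $M_l$, so $x\preceq y_l$. Lemma 8 completes the proof. ∎

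## 4. The lower bound

We use an allocation game, a method going back to Gács [G]. At each of $d$ scales, our strategy forces the machine either to spend many short oracle strings or to duplicate many existing codes.

A set of requests *defeats $\Phi$ at $z$* if, for every $B$ with $z\preceq\Phi^B$, it contains a request $(x,l)$ with $x\preceq z$ and $\varphi^B(|x|)>l$.

### 4.1 The finite game

For $r\ge2$ put
$$d=2^r,\qquad b=2d^2=2^{2r+1},\qquad D=D_r=(2r+1)2^r,$$
so that $b^d=2^D$. For $L\ge D$ put
$$l_0=L,\qquad l_i=L-(2r+1)i+r\quad(1\le i\le d).$$
These levels are distinct and lie in $[L-D+r,\,L]$. For $i\ge1$ we have $2^{-l_i}=b^i2^{-L}/d$.

**Lemma 9.** *Uniformly in $\Phi$, $r$, $L$ and a nonempty string $w$, there is an effective procedure $G(\Phi,w,r,L)$ that enumerates finitely many requests for extensions of $w$, with the following properties.*

1. *Only the levels $l_0,\dots,l_d$ occur. The total weight at level $l_0$ is at most $2^{D-L}$. At each other level it is at most $2^{D-L}/d$.*
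2. *If the procedure does not terminate, its requests defeat $\Phi$ at some $z\succeq w$.*
3. *If it terminates, then $\mu\{B:w\preceq\Phi^B\}\ge\frac d2\,2^{D-L}$.*

*Proof.* A *leaf* is a string requested at level $L$. A *code* for a leaf $z$ is a string $\sigma$ of length $L$ with $z\preceq\Phi(\sigma)$. The code is currently *valid* if $x\preceq\Phi(\sigma{\restriction}l)$ for every request $(x,l)$ made so far with $x\preceq z$. Validity is a c.e. condition.

After each request we pause, search for a valid code for every existing leaf, and *record* the codes found.

The procedure is $P(w,d)$, where the call $P(u,i)$, with *root* $u$ and *height* $i$, is defined recursively. The call $P(u,0)$ requests $(u,L)$ and pauses.

For $i\ge1$, the call $P(u,i)$ sets $a_0=0$ and does the following for $j=0,\dots,b-1$.

- Put $g_j=a_j+2^{b-j-1}$ and
$$u_j=u\,0^{\,a_j+2^{b-j}-1}\,1\,\langle j\rangle,$$
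where $\langle j\rangle$ is $j$ written with $2r+1$ bits. Note that $u0^{g_j}\preceq u_j$.
- Run the child call $P(u_j,i-1)$.
- Declare this child *early* if some code $\sigma$ recorded so far for a leaf extending $u_j$ satisfies $u0^{g_j}\preceq\Phi(\sigma{\restriction}l_i)$. Otherwise declare it *late*.
- Set $a_{j+1}=a_j$ if the child is early, and $a_{j+1}=g_j$ if it is late.

Finally, the call requests $(u0^{a_b},l_i)$ and pauses.

The early/late test is decidable. On each code concerned, $\Phi$ prints $u0^{g_j}$ after finitely many steps, and we inspect the queries made by then.

The integer intervals $I_j=[a_j,a_j+2^{b-j})$ are nested, and $I_b=\{a_b\}$. Hence $u0^{a_b}\preceq u_j$ for every $j$. The strings $u_j$ are pairwise incomparable.

There are at most $b^{d-i}$ calls of height $i$, each making at most one request of its own. This gives property 1.

The procedure can fail to terminate only during a pause. In that case some leaf $z$ has no valid code. If an oracle $B$ with $z\preceq\Phi^B$ met all requests on prefixes of $z$, including $(z,L)$, then $B{\restriction}L$ would be a valid code. This gives property 2.

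Now suppose the procedure terminates. We prove two claims about a call $P(u,i)$ with $i\ge1$.

**Claim A.** *If child $j$ is late, then every leaf extending $u_j$ acquires a new recorded code after that child ends and by the end of $P(u,i)$.*

Here $a_b\ge g_j$. So the code $\sigma$ recorded for such a leaf in the final pause of $P(u,i)$ satisfies
$$u0^{g_j}\preceq u0^{a_b}\preceq\Phi(\sigma{\restriction}l_i).$$
Since the child is late, $\sigma$ had not been recorded for this leaf when the child ended.

Say that the call is *rich* if at least $b/2$ of its children are early.

**Claim B.** *If $P(u,i)$ is rich, then $\mu\{B:u\preceq\Phi^B\}\ge d\,b^i2^{-L}$.*

For each early child $j$, choose a witnessing code $\sigma_j$. Suppose $j<j'$ are both early. Then $I_{j'}\subseteq[a_j,g_j)$, so $\Phi(\sigma_{j'})$ extends $u0^q1$ for some $q<g_j$. But $\Phi(\sigma_j{\restriction}l_i)$ extends $u0^{g_j}$. Hence $\sigma_j{\restriction}l_i\ne\sigma_{j'}{\restriction}l_i$.

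So at least $b/2=d^2$ distinct strings of length $l_i$ produce extensions of $u$. Their total measure is at least $d^2\,2^{-l_i}=d\,b^i2^{-L}$. This proves Claim B.

Each leaf $z$ lies at the end of a branch containing $d$ calls of positive height. Let $v(z)$ count those calls that are rich, or at which the branch passes to a late child. At each height, at least half of all leaves are counted. Hence
$$\sum_z v(z)\ge\tfrac d2\,b^d .$$

Form an antichain $Q$ by taking, on each branch, the root of the first rich call, or the leaf if there is no rich call. We claim that every $u\in Q$ satisfies
$$\mu\{B:u\preceq\Phi^B\}\ge2^{-L}\sum_{\text{leaves }z\succeq u}v(z).$$
If $u$ is the root of a rich call of height $i$, this follows from Claim B, since $u$ has $b^i$ leaves and $v\le d$. If $u$ is a leaf, Claim A applies in $v(u)$ disjoint periods of time, so $u$ has at least $v(u)$ distinct codes.

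The sets of oracles belonging to distinct members of $Q$ are disjoint. Summing over $Q$ gives property 3. ∎

### 4.2 From the game to complexity bounds

**Lemma 10.** *Fix a machine $\Phi$, a string $w$, an infinite computable set $S$, an order $h$ and $N\in\omega$. For each of the two conditions below, there is a proper extension $w'$ of $w$, with all new 1s at positions in $S$, such that whenever $\Phi^B=A\succeq w'$, some $n>|w|$ satisfies that condition.*

*(a) $\varphi^B(n)>\kappa+\log\kappa-\log\log\kappa-h(\kappa)$, where $\kappa=K^*_A(n)$.*

*(b) $\varphi^B(n)>\gamma+2\log\gamma+N$, where $\gamma=C^*_A(n)$.*

*Proof.* Let $s_0<s_1<\cdots$ list the elements of $S$ that are at least $|w|$. For a nonempty string $x$, let $E(x)$ be the extension of $w$ of length $s_{|x|-1}+1$ with $x(i)$ at position $s_i$ and $0$ at all other new positions. Let $\Psi$ simulate $\Phi$ but print only the bits at positions $s_i$.

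In both cases we find requests that defeat $\Psi$ at some nonempty $z$, and we take $w'=E(z)$. Then, whenever $\Phi^B=A\succeq w'$, one of these requests $(x,l)$ satisfies
$$E(x)=A{\restriction}n\quad\text{and}\quad\varphi^B(n)>l,\qquad\text{where } n=|E(x)|>|w|.$$
It remains to arrange that $E(x)$ has low complexity compared with $l$.

**(a)** For $r\ge4$, run $G(\Psi,0,r,L)$ with $L=D_r+r-2$. If it terminated, Lemma 9 would give a set of measure at least $2$. So its requests defeat $\Psi$ at some $z$.

These requests have total weight at most $2^{3-r}$, and their levels satisfy $2r-2\le l\le4r2^r$. The Kraft–Chaitin theorem, applied uniformly in $r$, gives a constant $c_0$ independent of $r$ such that
$$K(E(x))\le l-r+K(r)+c_0$$
for each request $(x,l)$.

Choose $r\ge4$ with
$$K(r)+c_0+2\le\min(r,h(r)).$$
Such an $r$ exists, because the least $r\ge m$ with $h(r)\ge m$ has complexity $O(\log m)$. For $n$ and $l$ as above,
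$$\kappa\le l-r+K(r)+c_0\le l\le 4r2^r.$$

If $\kappa<r$, then $\varphi^B(n)>2r-2\ge\kappa+\log\kappa$, and we are done.

Suppose $\kappa\ge r$. We have $\kappa/\log\kappa\le4\cdot2^r$: this is clear if $\kappa\le2^r$, and otherwise $\log\kappa\ge r$. So $r\ge\log\kappa-\log\log\kappa-2$, and
$$\varphi^B(n)>l\ge\kappa+r-K(r)-c_0\ge\kappa+\log\kappa-\log\log\kappa-h(r).$$
Since $h(r)\le h(\kappa)$, condition (a) holds.

**(b)** Let $e$ be a parameter, and put $q_r=2\lceil\log(3D_r)\rceil+e$. For $r\ge e+4$ we have $3D_r\le2^{2r+1}$, so $q_r\le5r\le D_r/2$.

For $r=e+4,e+5,\dots$, and for each $L$ with $2D_r<L\le3D_r$, perform $2^{L-D_r-q_r}$ runs of $G(\Psi,\cdot\,,r,L)$. The runs are performed one after another, and the $t$-th run overall has root $0^t1$.

These roots are pairwise incomparable. If every run terminated, Lemma 9 would give disjoint sets of oracles with total measure at least
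$$\sum_r D_r\,2^{r-1}\,2^{-q_r}\ \ge\ \sum_r\frac{D_r2^{r-1}}{2^e(6D_r)^2}\ =\ \frac{2^{-e}}{72}\sum_r\frac1{2r+1}\ =\ \infty .$$
So some run does not terminate, and its requests defeat $\Psi$ at some $z$.

For fixed $r$ and $L$, the runs together have weight at most $2^{-q_r}$ at level $l_0$, and at most $2^{-q_r}/d$ at each other level $l_i$. For fixed $r$, $l$ and $i$, at most one $L$ gives $l_i=l$. Hence the runs with parameter $r$ make at most $2\cdot2^{l-q_r}$ requests of level $l$.

Call $k=l-q_r$ the *rank* of such a request. We have $D_r/2<k\le3D_r$ and $D_{r+1}>2D_r$, so each rank arises from at most three values of $r$. There are therefore at most $6\cdot2^k$ requests of rank $k$, and they can be enumerated from $e$ and $k$.

Describe such a request by a self-delimiting code for $e$, followed by its index written with exactly $k+3$ bits. This gives
$$C(E(x))\le l-q_r+2\log e+c_1,$$
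with $c_1$ independent of $e$.

Choose $e\ge2\log e+c_1+N$. Then $\gamma\le l-2\log(3D_r)-N$. In particular $\gamma\le l\le3D_r$, so
$$\varphi^B(n)>l\ge\gamma+2\log\gamma+N.\qquad∎$$

*Proof of Theorem 2.* List all pairs $(\Phi,h)$ and $(\Phi,N)$, each infinitely often. The list need not be effective.

Start with the empty string $w_0$. Obtain $w_{e+1}$ from $w_e$ by applying Lemma 10 with $S=S_e$ to the $e$-th pair. Use condition (a) for a pair $(\Phi,h)$ and condition (b) for a pair $(\Phi,N)$.

Then $A=\bigcup_ew_e$ satisfies both assertions of the theorem. Also $A\setminus S_e$ is finite for every $e$, so $A$ is Schnorr trivial by Lemma 6. ∎

## 5. Schnorr trivial oracles

*Proof of Theorem 3.* Suppose $F$ is dominant. By Theorem 1, some $Y$ computes $A$ with use at most $2C^*_A(n)$ for almost all $n$. We spread $Y$ along the sets $S_e$, adapting the sparse coding of [FGSW].

Let $s_e(0)<s_e(1)<\cdots$ list $S_e$. Note that $s_e(i)\le s_{e+1}(i)$. For each $e$, dominance gives $2s_e(i)+2\le F(\lfloor i/2\rfloor)$ for almost all $i$.

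Let $e(i)$ be nondecreasing and tend to infinity sufficiently slowly. Then $p_i=s_{e(i)}(i)$ is strictly increasing, and
$$2p_i+2\le F(\lfloor i/2\rfloor)\quad\text{for almost all }i.$$
Put $B=\{2p_i+Y(i):i\in\omega\}$. For each $e$, almost all elements of $B$ lie in $S_e\oplus S_e$. So $B$ is Schnorr trivial by Lemma 6.

The bit $Y(i)$ is the parity of the $i$-th element of $B$, counting from $0$. It is found with use at most $2p_i+2$. Composing the reductions, $B$ computes $A{\restriction}n$ with use at most
$$2p_{2C^*_A(n)}+2\le F(C^*_A(n))$$
for almost all $n$.

Conversely, suppose $\Phi^B=A$, the set $B$ is Schnorr trivial, and $\varphi^B\le F\circ C^*_A$ almost everywhere. By [FGSW], $B$ is anti-complex, so $C^*_B$ is tiny. By Lemma 5(ii), there is a constant $c$ such that for every order $f$ and almost all $n$,
$$f(C^*_A(n))\le f\big(C^*_B(\varphi^B(n))+c\big)\le\varphi^B(n)\le F(C^*_A(n)).$$
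Thus $F$ eventually bounds every order on the range of $C^*_A$.

Appending a bit changes complexity by $O(1)$, so the gaps in this range are bounded by some constant $c'$. For large $k$, choose $k'\in[k-c',k]$ in the range. Applying the previous conclusion to the order $f(\cdot+c')$ gives
$$F(k)\ge F(k')\ge f(k'+c')\ge f(k).$$
Hence $F$ is dominant. ∎

*Proof of Corollary 4.* The backward direction is (1)⇒(2) of [FGSW], and the forward direction is trivial for computable $A$. So let $A$ be noncomputable and anti-complex. By Theorem 3, it suffices to find a nondecreasing dominant $F$ such that $F\circ C^*_A$ is tiny.

Choose orders $f_0\le f_1\le\cdots$ such that each computable function is bounded by some $f_e$. Choose orders $h_0\ge h_1\ge\cdots$ such that each order bounds some $h_e$.

Each $f_e\circ C^*_A$ is tiny. So there are $0=k_0<k_1<\cdots$ such that, for $e\ge1$,
$$C^*_A(n)\ge k_e\ \Longrightarrow\ f_e(C^*_A(n))\le h_e(n).$$
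Define $F(k)=f_e(k)$ for $k_e\le k<k_{e+1}$. Then $F$ is nondecreasing and dominant, and $F\circ C^*_A$ is tiny. ∎

## 6. What remains open

Theorems 1 and 2 determine the logarithmic term in the optimal general bound, but not the next term. They leave open whether use $K^*_A+\log K^*_A-\log\log K^*_A+O(1)$ is always attainable.
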